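# Constraints on neutrino electric millicharge from the damping of cosmic sound waves by relic neutrinos in a primordial magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** If neutrinos have an electric millicharge $q_\nu$, the relic neutrinos exert a drag on any magnetized cosmic plasma. We first obtain this drag in closed form and then calculate how it damps the acoustic oscillations seen in the cosmic microwave background (CMB). For a tangled primordial field of comoving strength $B$ and coherence length $\ell$ we find $|q_\nu|B\sqrt{\ell/{\rm Mpc}}\lesssim7\times10^{-32}\,e\,$G. For a homogeneous field we find $|q_\nu|B\lesssim3.5\times10^{-33}\,e\,$G. If the field inferred from blazar observations is primordial, and the blazars have been active for $10^4$ yr, these give $|q_\nu|\lesssim4\times10^{-18}e$ and $2\times10^{-19}e$. Both values are more than four orders of magnitude below the best scattering limit, and they are about 2.5 and 50 times below the SN 1987A limit. For 10 yr of activity they become $1\times10^{-16}e$ and $5\times10^{-18}e$. The limits on $q_\nu$ alone are conditional on the field, and they do not yet reach the indirect bound from the neutrality of matter.

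## I. INTRODUCTION

Dirac neutrinos can carry a small electric charge without violating gauge invariance [1,2], and this neutrino electric millicharge (NEM) has been searched for in many ways. Parada [3] combined reactor data on elastic neutrino-electron scattering and obtained $-1.1\times10^{-12}e<q_\nu<9.3\times10^{-13}e$. The same work projected a sensitivity of $1.8\times10^{-14}e$ for coherent scattering on nuclei. The leading scattering limit is now $1.6\times10^{-13}e$, from solar neutrinos in LZ [4]; see also [5]. Red-giant cooling gives $6.3\times10^{-15}e$ [6]. The time delay of SN 1987A neutrinos in the Galactic magnetic field gives about $10^{-17}e$ [7,8]. A value of $1.3\times10^{-19}e$ has been derived from the torque on a newborn neutron star, under the assumption of a 10 s birth period and a magnetar-strength field [9]. Finally, charge conservation in neutron decay and the neutrality of matter give the indirect bound $3\times10^{-21}e$ [10]. The far smaller cosmological value in [11] refers to a universe with a net charge, and does not apply to a neutral mixture of neutrinos and antineutrinos.

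The deflection in a magnetic field is inversely proportional to the momentum, and relic neutrinos have comoving momenta about $10^{10}$ times smaller than those of supernova neutrinos. They also carried 40% of the radiation energy before recombination. Their deflection can therefore be observed through its reaction on the photon-baryon plasma. In this work we calculate that reaction and use it to constrain the NEM.

The closest earlier idea is that of Stebbins and Krnjaic [12], who bounded charged dark matter through its momentum exchange with the magnetized Galactic disk. Berlin et al. [13] treated millicharged cosmic radiation, including neutrinos, as a plasma that can be deflected in the laboratory. The kinetic tools that we use are standard [14–16]. To our knowledge, their application to the damping of the CMB acoustic peaks by charged neutrinos is new.

## II. THE NEUTRINO ELECTRIC MILLICHARGE IN A MAGNETIZED PLASMA

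We use natural Heaviside-Lorentz units, in which $e\times1\,{\rm G}=5.92\times10^{-3}\,{\rm eV}^2$ and $1\,{\rm Mpc}=1.56\times10^{29}\,{\rm eV}^{-1}$. Oscillations and charge conservation require the three flavors to have the same charge [2]. The relic background then contains $g=6$ states of charge $\pm q_\nu$, each with the distribution

$$f_0(p)=\frac{1}{e^{p/T_\nu}+1}.\tag{1}$$

The ordinary plasma is a nearly perfect conductor. When it moves with velocity $\mathbf u$, it carries an electric field $\mathbf E$, which drives a neutrino current $\mathbf J_\nu$. By Ampère's law the plasma current is $\nabla\times\mathbf B-\mathbf J_\nu$. The first term gives the usual magnetic force, which is negligible for the fields considered here. The second gives a force density $\mathbf F$:

$$\mathbf E=-\mathbf u\times\mathbf B,\qquad \mathbf F=-\mathbf J_\nu\times\mathbf B,\qquad \mathbf u\cdot\mathbf F=-\mathbf J_\nu\cdot\mathbf E.\tag{2}$$

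For a Fourier mode $(\omega,\mathbf K)$, the linearized Vlasov equation gives

$$\delta f_\pm=\mp\frac{i q_\nu\,(\mathbf E\cdot\hat{\mathbf p})\,f_0'}{\omega-\mathbf K\cdot\mathbf v+i0},\tag{3}$$

where $\mathbf v$ is the neutrino velocity. The magnetic term drops out because $f_0$ is isotropic. The dissipative part of the conductivity is therefore

$$\sigma_{ij}=\pi g q_\nu^2\int\frac{d^3p}{(2\pi)^3}(-f_0')\,v\,\hat p_i\hat p_j\,\delta(\omega-\mathbf K\cdot\mathbf v).\tag{4}$$

Let $s=\omega/Kv<1$. The angular average of $v\hat p_i\hat p_j\delta(\omega-\mathbf K\cdot\mathbf v)$ is $(1-s^2)/4K$ for a transverse component and $s^2/2K$ for the longitudinal one. The radial integral is

$$\int\frac{p^2dp}{2\pi^2}(-f_0')=\frac{1}{\pi^2}\int p f_0\,dp=\frac{T_\nu^2}{12}.\tag{5}$$

If the neutrinos are relativistic, or if $s\ll1$, the transverse conductivity is

$$\sigma_T=\frac{\pi q_\nu^2T_\nu^2}{8K}\,(1-s^2),\tag{6}$$

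which agrees with the known response of a relativistic plasma [14].

Consider now a statistically isotropic field with $B^2=\int M(K)\,dK$. We define its coherence length by

$$B^2\ell=\int_{-\infty}^{\infty}dx\,\langle\mathbf B(0)\cdot\mathbf B(x\hat{\mathbf n})\rangle=\pi\int\frac{M(K)}{K}\,dK.\tag{7}$$

Suppose that $\mathbf u$ varies only on scales much larger than $\ell$. Then $s\ll1$, and only the transverse part of $\mathbf E$ dissipates energy. Since $\mathbf K\cdot\mathbf B_{\mathbf K}=0$, this part has squared modulus $(\hat{\mathbf K}\cdot\mathbf u)^2|\mathbf B_{\mathbf K}|^2$, and $(\hat{\mathbf K}\cdot\mathbf u)^2$ averages to $u^2/3$. Equations (2), (6) and (7) give the mean force

$$\mathbf F=-D\,(\mathbf u-\mathbf u_\nu),\qquad D=\frac{q_\nu^2T_\nu^2B^2\ell}{24},\tag{8}$$

where we have restored the bulk velocity $\mathbf u_\nu$ of the neutrinos. The neutrino masses have cancelled.

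This result can be checked in the rest frame of the plasma, where each neutrino undergoes a random walk in direction [15]. The field components perpendicular to the path contribute half of the integral (7), so $d\langle\theta^2\rangle/dx=q_\nu^2B^2\ell/2p^2$. The mean direction then decays over the length

$$\lambda=\frac{4p^2}{q_\nu^2B^2\ell}.\tag{9}$$

In this frame the distribution is $f_0+f_0'E_p\,\hat{\mathbf p}\cdot(\mathbf u-\mathbf u_\nu)$, where $E_p$ is the neutrino energy. Each neutrino transfers momentum at the mean rate $v\mathbf p/\lambda$. Using $vE_p=p$ and Eq. (5), we obtain $D=(g/3)(q_\nu^2B^2\ell/4)(T_\nu^2/12)$, which is Eq. (8).

For a frozen-in field, $B\propto a^{-2}$ and $\ell\propto a$, where $a$ is the scale factor. Hence $D\propto a^{-5}$. From now on, fields, lengths and wavenumbers are comoving. With the present temperature $T_\nu=1.68\times10^{-4}$ eV and the photon enthalpy density $w_\gamma=4\rho_\gamma/3=2.67\times10^{-15}\,{\rm eV}^4$, we define

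$$k_q^2=\frac{q_\nu^2T_\nu^2B^2}{w_\gamma}=9.0\times10^{-4}\,y^2\ {\rm Mpc}^{-2},\qquad y=\frac{|q_\nu|B}{10^{-32}\,e\,{\rm G}}.\tag{10}$$

## III. BOUNDS ON NEM FROM A TANGLED PRIMORDIAL FIELD

### A. Damping of the acoustic oscillations

We assume flat $\Lambda$CDM with nearly minimal neutrino masses. We take $\Omega_mh^2=0.143$ and a sound horizon $r_s=144.4$ Mpc. The conformal time at recombination is $\eta_*=281$ Mpc, and the baryons are released from the photons at $a_d=1/1060$ [17].

A mode of wavenumber $k$ feels no drag outside the horizon, where $\mathbf u_\nu=\mathbf u$. Inside the horizon, free streaming erases $\mathbf u_\nu$. Its remainder oscillates at frequency $k$ rather than at the sound frequency, so it has no cumulative effect. Adding Eq. (8) to the tight-coupling equations [18], we obtain for the photon temperature perturbation

$$\Theta''+\frac{R'+\kappa}{1+R}\,\Theta'+k^2c_s^2\,\Theta=\text{gravitational terms},\qquad \kappa=\frac{k_q^2\ell}{24}.\tag{11}$$

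Here primes denote conformal-time derivatives, $R=3\rho_b/4\rho_\gamma$, and $c_s^2=1/[3(1+R)]$. The coefficient $\kappa$ is constant because $aD/w_\gamma$ is independent of $a$.

For $\kappa\ll k$, the WKB solution is the standard one multiplied by $e^{-\tau_a}$, with

$$\tau_a=\frac{\kappa}{2}\,I(k),\qquad I(k)=\int_{2\pi/k}^{\eta_*}\frac{d\eta}{1+R}.\tag{12}$$

We count no damping until a full wavelength lies inside the horizon. A different treatment of horizon entry changes $\tau_a$ by a term of order $\kappa/k$. The Cauchy-Schwarz inequality gives $\int_0^{\eta_*}c_s^2\,d\eta\ge r_s^2/\eta_*$, and the integrand in Eq. (12) is at most one. Thus

$$I(k)\ge\frac{3r_s^2}{\eta_*}-\frac{2\pi}{k}=222.6\ {\rm Mpc}-\frac{2\pi}{k}.\tag{13}$$

This damping could be hidden by a larger primordial amplitude. We therefore compare the acoustic amplitude with the matter amplitude at the same wavenumber, so that the primordial spectrum cancels. We choose $k=0.13\ {\rm Mpc}^{-1}$, which corresponds to CMB multipoles near 1800 and dominates the matter fluctuation amplitude $\sigma_8$. At this wavenumber $\tau_a\ge87\,{\rm Mpc}\times\kappa$.

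The drag also slows the growth of matter perturbations after recombination, which partly offsets the signal. During matter domination $H=H_ma^{-3/2}$, with $H_m^{-1}=7930$ Mpc, and

$$\ddot\delta_m+2H\dot\delta_m-\tfrac32H^2\delta_m=-\frac{D}{\rho_m}\,\dot\delta_b.\tag{14}$$

Without drag we may set $\delta_m=a$, and $a^2(\dot\delta_m-\dot\delta_b)$ is constant. Averaged over the acoustic phase, the baryons start from rest at $a_d$, so $\dot\delta_b=Ha[1-(a_d/a)^{3/2}]$.

A source $S$ on the right side of Eq. (14) changes the coefficient of the growing mode by $\frac25\int(S/aH^2)\,d\ln a$. To first order, the matter amplitude is therefore reduced by $e^{-\tau_m}$, where

$$\tau_m=\frac25\,\frac{\kappa\,w_\gamma}{\rho_{m0}H_m}\int_{a_d}^{\infty}\left[1-\left(\frac{a_d}{a}\right)^{3/2}\right]\frac{da}{a^{3/2}}=\frac35\,\frac{\kappa\,w_\gamma}{\rho_{m0}H_m\sqrt{a_d}}=36\ {\rm Mpc}\times\kappa.\tag{15}$$

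We have used $w_\gamma/\rho_{m0}=2.31\times10^{-4}$. This expression overestimates the loss, since the drag also reduces $\dot\delta_b$.

The measured $\sigma_8$ should thus exceed the value predicted from the acoustic peaks with neutral neutrinos:

$$\Delta\equiv\ln\frac{\sigma_8^{\rm measured}}{\sigma_8^{\rm peaks}}\simeq\tau_a-\tau_m\gtrsim51\ {\rm Mpc}\times\kappa.\tag{16}$$

### B. Observations

We use the following published results.

- **Planck.** The temperature and polarization spectra predict $\sigma_8=0.812\pm0.007$ [17].
- **SPT.** Cluster counts calibrated by weak lensing give $\sigma_8=0.817\pm0.026$ [19]. This implies $\Delta=0.006\pm0.033$.
- **ACT.** CMB lensing combined with baryon acoustic distances gives $\sigma_8=0.819\pm0.015$ [20], or $\Delta=0.009\pm0.020$. Lensing probes somewhat smaller $k$, so we use it only as a check.
- **DESI.** Acoustic distances and nucleosynthesis determine the background without the heights of the CMB peaks. They give a central value of $\Omega_mh^2$ within about 3% of the Planck value [21].
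- **H.E.S.S. and Fermi-LAT.** The absence of cascade emission from TeV blazars implies a magnetic field in cosmic voids [22]. For a coherence length of 1 Mpc, the 95% C.L. lower limits are $7.1\times10^{-16}$, $1.8\times10^{-14}$ and $3.9\times10^{-14}$ G. They correspond to activity times of $10$, $10^4$ and $10^7$ yr [23].
- **MAGIC.** A more conservative analysis of one monitored source gives $B>1.8\times10^{-17}$ G for $\ell>0.2$ Mpc. For shorter lengths the lower limit rises as $\ell^{-1/2}$ [24].

### C. Limits on neutrino electric millicharge

The SPT result gives $\Delta<0.07$ at two standard deviations. We add 0.03 for shifts of the background parameters and require $\Delta<0.10$. Equation (16) then gives $\kappa\lesssim1.96\times10^{-3}\ {\rm Mpc}^{-1}$, and Eqs. (10) and (11) yield

$$\boxed{\,|q_\nu|\,B\,\sqrt{\ell/{\rm Mpc}}\lesssim7.2\times10^{-32}\ e\,{\rm G}\,}\tag{17}$$

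for $\ell\ll\pi/k\simeq24$ Mpc. This is an analytic exclusion limit, not a confidence interval from a fit. Its main theoretical uncertainty is the treatment of horizon entry. Discarding two wavelengths instead of one in Eq. (12) would weaken it by about 40%.

The approximations hold at the limit. For $\ell=1$ Mpc, a neutrino of mean momentum $3.15\,T_\nu$ has a Larmor radius $r_L=57\,{\rm Mpc}/y\simeq8$ Mpc, so its deflection over one coherence length is small. Its mean free path is $\lambda\simeq250$ Mpc, much larger than $1/k$, so it streams freely through the sound wave. Neutrinos with $p<T_\nu$ are deflected more strongly, but they supply only about 4% of the integral (5).

Larger charges do not open another window. Up to about five times the limit we still have $\lambda>1/k$, and the damping continues to grow. Beyond that value, the drag rate on the gas,

$$\frac{D}{\rho_bH}=12\ {\rm Mpc}\times\kappa\,\sqrt{1+z},\tag{18}$$

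exceeds the expansion rate at all redshifts $z>2$. The gas could then not follow the dark matter into the structures observed at those redshifts.

To obtain a limit on $q_\nu$ alone, we assume that the void field is primordial. Precisely, we assume that it was present by $z\sim10^4$ and that its comoving $B^2\ell$ has not increased since. This holds for frozen-in fields and for freely decaying magnetic turbulence [25]. A decreasing $B^2\ell$ only strengthens the result, because $\tau_a$ accumulates before recombination and $\tau_m$ afterwards. The limits are shown in Table I.

| OBSERVATION | LOWER LIMIT ON $B$ (G) | LIMIT ON $\lvert q_\nu\rvert/e$ |
|---|---|---|
| MAGIC | $1.8\times10^{-17}$ | $4.0\times10^{-15}$ |
| H.E.S.S. + Fermi, 10 yr | $7.1\times10^{-16}$ | $1.0\times10^{-16}$ |
| H.E.S.S. + Fermi, $10^4$ yr | $1.8\times10^{-14}$ | $\mathbf{4.0\times10^{-18}}$ |
| H.E.S.S. + Fermi, $10^7$ yr | $3.9\times10^{-14}$ | $\mathbf{1.8\times10^{-18}}$ |

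*Table I. Limits on the NEM for a tangled primordial field with $\ell=1$ Mpc. Bold entries are below the SN 1987A limit.*

The choice of $\ell$ is not critical. For $\ell<0.2$ Mpc the gamma-ray data bound $B^2\ell$ from below, and this is the combination that appears in Eq. (17). Reducing $\ell$ therefore weakens Table I by at most a factor of about $\sqrt5$.

## IV. BOUNDS ON NEM FROM A HOMOGENEOUS PRIMORDIAL FIELD

### A. Direction-dependent damping

A field generated during inflation may be coherent across the observable universe. In that case the damping is stronger, and it depends on the angle $\theta$ between $\mathbf k$ and $\mathbf B$. The mechanism is analogous to the collisionless damping of magnetosonic waves [16].

In a sound wave $\mathbf u$ is parallel to $\mathbf k$. The field $\mathbf E=-\mathbf u\times\mathbf B$ is then purely transverse, with magnitude $uB\sin\theta$. The neutrinos are relativistic at this epoch, so Eq. (6) applies with $K=k$ and $s=c_s$. By Eq. (2), the drag coefficient is $\sigma_TB^2\sin^2\theta$, and $\kappa$ in Eq. (11) is replaced by

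$$\kappa_\theta=\frac{\pi k_q^2}{8k}\,(1-c_s^2)\sin^2\theta.\tag{19}$$

The reactive part of the conductivity shifts the phase of the oscillation. It does not change the envelope at leading order.

The acoustic power is multiplied by $e^{-2\tau_a}$, with $\tau_a\propto\sin^2\theta$. After an isotropic factor is absorbed into the normalization, this factor becomes $1+g_*(k)\cos^2\theta$ to first order. Since $1-c_s^2\ge2/3$,

$$g_*(k)\ge\frac{\pi k_q^2}{12}\,\frac{I(k)}{k}.\tag{20}$$

No isotropic cosmological parameter can imitate or cancel this quadrupole.

### B. Observations

- **Planck.** Kim and Komatsu [26] searched the temperature data for a modulation of this angular form, using multipoles up to 2000, or $k\lesssim0.15\ {\rm Mpc}^{-1}$. They found $g_*=0.002\pm0.016$. We take $g_*<0.034$.
- **Gamma-ray telescopes.** We use the lower limits of Sec. III B. They become independent of the coherence length once it exceeds the cooling length of the cascade electrons [22,25].

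### C. Limits on NEM

The lower bound on $I(k)/k$ from Eq. (13) is concave in $1/k$. It equals $1231\ {\rm Mpc}^2$ at $k=0.035\ {\rm Mpc}^{-1}$ and $1205\ {\rm Mpc}^2$ at $k=0.15\ {\rm Mpc}^{-1}$. It therefore exceeds $1200\ {\rm Mpc}^2$ throughout this interval, which contains about 95% of the modes in the search.

A search for a constant $g_*$ measures an average over modes, with approximate weight $k\,dk$. That average is about $1500\ {\rm Mpc}^2$, and we use the smaller value 1200. Equations (10) and (20) then give $g_*\gtrsim0.28\,y^2$, so

$$\boxed{\,|q_\nu|\,B\lesssim3.5\times10^{-33}\ e\,{\rm G}.\,}\tag{21}$$

At this limit $r_L\simeq165$ Mpc. Thus $kr_L$ lies between 6 and 25, and the gyration period is much longer than $\eta_*$. This justifies the straight trajectories used in Eq. (3). For much larger charges the neutrinos are tied to the plasma across the field but stream freely along it, so the direction dependence does not disappear. The limits are shown in Table II.

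| OBSERVATION | LOWER LIMIT ON $B$ (G) | LIMIT ON $\lvert q_\nu\rvert/e$ |
|---|---|---|
| MAGIC | $1.8\times10^{-17}$ | $1.9\times10^{-16}$ |
| H.E.S.S. + Fermi, 10 yr | $7.1\times10^{-16}$ | $\mathbf{4.9\times10^{-18}}$ |
| H.E.S.S. + Fermi, $10^4$ yr | $1.8\times10^{-14}$ | $\mathbf{1.9\times10^{-19}}$ |
| H.E.S.S. + Fermi, $10^7$ yr | $3.9\times10^{-14}$ | $\mathbf{9.0\times10^{-20}}$ |

*Table II. Limits on the NEM for a homogeneous primordial field. Bold entries are below the SN 1987A limit.*

## V. CONCLUSIONS

Millicharged relic neutrinos damp sound waves in a magnetized primordial plasma. The absence of this damping gives the bounds (17) and (21) on the product of the charge and the field. These two bounds do not use gamma-ray data.

If the void field is primordial, every entry of Tables I and II is below the reactor limit and the projection of [3], the LZ limit [4], and the red-giant limit [6]. Five of the eight entries are also below the SN 1987A limit, by factors from 2 to about 100. Only the last entry of Table II is below the value claimed in [9].

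We have not obtained an unconditional limit on $q_\nu$. The void field might be of galactic origin [27], and plasma instabilities might weaken the gamma-ray limits [28]. A recent pair-halo search reports $3.8\sigma$ evidence for $B\simeq3\times10^{-16}$ G [29]. For that field our limits would be $2\times10^{-16}e$ and $1\times10^{-17}e$, which do not improve on SN 1987A.

The tabulated limits also fall short of the indirect bound $3\times10^{-21}e$. They would pass it for a tangled field with $B\sqrt{\ell/{\rm Mpc}}>2.4\times10^{-11}$ G, or for a homogeneous field with $B>1.2\times10^{-12}$ G. Both thresholds are far below the Planck upper limit of a few nanogauss [30]. The discovery of a primordial field in this range would therefore give the strongest bound on the charge of all three neutrino flavors.

**DATA AVAILABILITY**

All observational inputs are published values, quoted in Secs. III and IV. No simulation or numerical fit was performed.
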